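\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\oV}{\overline V}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Wolansky's least action theorem\\ for steady flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolansky showed that the least action of a steady flow with prescribed point sources and sinks is given by a transport problem for the Maupertuis metric, and that a minimizer is carried by a graph of geodesics. We give a short elementary proof. We first minimize over finite weighted families of paths. One supporting hyperplane in a finite-dimensional space then supplies both the energy level and the transport potential, and the structure of the minimizer is the equality case of one chain of inequalities. The potential energy need only be bounded and continuous.
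\end{abstract}

\section{The theorem}

Let $V:\R^k\to\R$ be bounded and continuous, and put
\[
\oV=\sup V,\qquad L(x,p)=\tfrac12|p|^2-V(x).
\]
Fix distinct points $x_1,\dots,x_n$, $n\ge2$, and nonzero numbers $\lambda_1,\dots,\lambda_n$ with sum zero. The sources are indexed by $I_+=\{i:\lambda_i>0\}$ and the sinks by $I_-=\{j:\lambda_j<0\}$. Write $|\lambda|=\sum_{i\in I_+}\lambda_i$.

\paragraph{Flows.}
The problem of \cite{W1} is to minimize $\int L(x,v(x))\,d\mu$ over probability measures $\mu$ on $\R^k$ and vector fields $v\in L^2(\mu)$ with $\operatorname{div}(v\mu)=\sum_i\lambda_i\delta_{x_i}$. Let $J$ be the infimum.

As in \cite[\S2]{W1}, we work in phase space. A \emph{flow} is a probability measure $\nu$ on $\R^k\times\R^k$ with $\int|p|^2d\nu<\infty$ and
\begin{equation}\label{div}
-\int\nabla u(x)\cdot p\,d\nu=\sum_i\lambda_i u(x_i)
\qquad\text{for all }u\in C_c^\infty(\R^k).
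\end{equation}
Its action is $\int L\,d\nu$. A pair $(\mu,v)$ gives the flow $(\mathrm{id},v)_\#\mu$, with the same action. Conversely, a flow gives a pair: its $x$-marginal and the conditional mean of $p$. By Jensen's inequality this does not increase the action. So the two problems have the same infimum and the same minimizing measures $\mu$.

Identity \eqref{div} extends to all smooth $u$ with bounded gradient. Indeed, for a cutoff $\chi$ equal to $1$ near $0$, the functions $\chi(x/R)u(x)$, $R\ge1$, have uniformly bounded gradients, and dominated convergence applies.

\paragraph{The transport problem.}
A \emph{path} is a map $\gamma\in H^1([0,\tau_\gamma];\R^k)$ with $0<\tau_\gamma<\infty$. For $E\ge\oV$ put $c_E=\sqrt{2(E-V)}$. The action and the Maupertuis length of $\gamma$ are
\[
S(\gamma)=\int_0^{\tau_\gamma}L(\gamma,\dot\gamma)\,dt,
\qquad
\ell_E(\gamma)=\int_0^{\tau_\gamma}c_E(\gamma)|\dot\gamma|\,dt .
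\]
Let $d_E(x,y)$ be the infimum of $\ell_E$ over paths from $x$ to $y$. It is symmetric and satisfies the triangle inequality. A \emph{plan} is a nonnegative matrix $(A_{ij})_{i\in I_+,\,j\in I_-}$ with row sums $\lambda_i$ and column sums $-\lambda_j$. Set
\[
w_E=\min_{A\text{ a plan}}\ \sum_{i,j}A_{ij}\,d_E(x_i,x_j).
\]
In the notation of \cite{W1}, $d_E=\sqrt2\,D_E$ and $w_E=\sqrt2\,\mathbf W^{(1)}_E(\lambda)$.

\paragraph{Networks.}
A \emph{route} is a path $\gamma$ from a source $x_i$ to a sink $x_j$. We write $\partial\gamma=e_i-e_j\in\R^n$, where the $e_i$ are the standard basis vectors. A \emph{network} $N$ is a finite, possibly empty, family of routes with \emph{rates} $a_\gamma>0$. Its \emph{flux}, \emph{mass} and \emph{cost} are
\[
\partial N=\sum a_\gamma\,\partial\gamma,\qquad
m(N)=\sum a_\gamma\tau_\gamma,\qquad
S(N)=\sum a_\gamma S(\gamma).
\]
Sending particles steadily along each route at its rate produces the measure
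\[
\nu_N=\sum a_\gamma\int_0^{\tau_\gamma}\delta_{(\gamma(t),\dot\gamma(t))}\,dt ,
\]
which has total mass $m(N)$ and action $S(N)$. Let $\mu_N$ be its $x$-marginal.

Call $N$ \emph{admissible} if $\partial N=\lambda$ and $m(N)\le1$. In that case the total rates $A_{ij}$ from $x_i$ to $x_j$ form a plan, and the unused mass $\beta=1-m(N)$ lies in $[0,1)$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] $J=\max_{E\ge\oV}\,(w_E-E)$, and the maximum is attained at a unique $E_0$.
\item[(ii)] There is an admissible network with the following properties.
\begin{enumerate}
\item[\rm(N1)] If $E_0>\oV$, then $\beta=0$.
\item[\rm(N2)] Every route has energy $E_0$, that is, $\frac12|\dot\gamma|^2+V(\gamma)=E_0$ a.e.
\item[\rm(N3)] Every route minimizes $\ell_{E_0}$ between its endpoints.
\item[\rm(N4)] The plan $A$ attains the minimum $w_{E_0}$.
\end{enumerate}
\item[(iii)] Let $N$ be any network as in {\rm(ii)}. Then $J=S(N)-\beta\oV$. If $\beta=0$, then $\mu_N$ is a minimizer. If $V(x_0)=\oV$, then $\mu_N+\beta\delta_{x_0}$ is a minimizer.
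\end{enumerate}
\end{theorem}

This is the main theorem of \cite[\S1.3]{W1}, whose cases (a) and (b) are $E_0>\oV$ and $E_0=\oV$. The edge weights, the time/flux duality and the case $V\equiv0$ stated there are read off in Section~\ref{formulas}.

\section{Previous proofs and what is new}

For $V\equiv0$, the link with the Monge--Kantorovich distance goes back to the work of Bouchitt\'e, Buttazzo and Seppecher on mass optimization \cite{BBS,BoB}.

The theorem with a potential is due to Wolansky \cite{W1}, for smooth $V$ tending to $0$ at infinity. His proof starts from a minimax theorem on measures and functions. It then identifies a supremum of weighted Dirichlet energies, computes its Legendre transform by Kantorovich duality, and differentiates the transport cost in $E$ from both sides. Finally it solves a Dirichlet problem on the geodesic graph to verify a subgradient condition.

Wolansky later extended the value formula to general source measures and convex superlinear Lagrangians on compact manifolds \cite[Theorem~1]{W2}. That proof also uses Kantorovich duality, Legendre transforms and differentiation in $E$. These are the only two proofs I know. Related work treats transport at a fixed energy \cite{BeB}, and measures with a prescribed nonzero boundary but free total mass \cite{RZ}. Neither setting has the mass constraint that selects $E_0$.

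\medskip
\textbf{The contribution is the proof in Section~\ref{proof}.} It uses no minimax theorem, transport duality theorem, Dirichlet problem or differentiation in $E$. Nor does it use a theorem that decomposes flows into curves, or one that provides geodesics. The geodesics come out of the argument, even at $E_0=\oV$, where the metric may be degenerate or incomplete. Cases (a) and (b) are proved together, and smoothness and decay of $V$ are not needed. I do not reprove the generalization in \cite{W2}.

Besides mollification and weak compactness in $H^1(0,1)$, we use two facts about a $d$-dimensional vector space \cite[\S17 and Theorem~23.4]{R}.
\begin{itemize}
\item \emph{Carath\'eodory's theorem.} A nonnegative linear combination of vectors is a nonnegative linear combination of at most $d$ of them.
\item \emph{Supporting hyperplanes.} A convex function with values in $[0,\infty]$ that is finite near a point has an affine minorant that equals it at that point.
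\end{itemize}

The ingredients are classical. Formula \eqref{maup} below is the Maupertuis--Jacobi principle \cite{A}. Step~1 is Tonelli's direct method. Step~2 is the usual construction of Lagrange multipliers from a value function, in the spirit of Mather's minimal average action \cite{Mat}. Step~4 uses a mollified McShane extension, as does \cite[Lemma~4.1]{W1}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Adding a constant to $V$ and to $E$ leaves $c_E$ unchanged. It lowers $J$, $w_E-E$ and $S(N)-\beta\oV$ by that constant. So assume $\oV=0$. Then $L\ge\frac12|p|^2$, and for $E\ge0$,
\begin{equation}\label{amgm}
L(x,p)+E=\tfrac12|p|^2+\tfrac12c_E(x)^2\ \ge\ c_E(x)|p|,
\end{equation}
with equality exactly when $\frac12|p|^2+V(x)=E$. It follows that
\begin{equation}\label{maup}
d_E(x_i,x_j)=\inf\{S(\gamma)+E\tau_\gamma:\ \gamma\text{ a route from }x_i\text{ to }x_j\}.
\end{equation}
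Indeed, ``$\le$'' is \eqref{amgm}. For ``$\ge$'', reparametrize a given route to have speed $c_E+\eps$. Then $L+E\le(c_E+\eps)|\dot\gamma|$ along it, so $S(\gamma)+E\tau_\gamma\le\ell_E(\gamma)+\eps\operatorname{length}(\gamma)$. Let $\eps\to0$.

Let $Z=\{b\in\R^n:\sum b_i=0\}$, and define $F:Z\times\R\to[0,\infty]$ by
\[
F(b,t)=\inf\{S(N):\ \partial N=b,\ m(N)\le t\},\qquad F_0=F(\lambda,1).
\]
Rates can be scaled and networks can be united, so $F$ is positively homogeneous and convex. It is finite near $(\lambda,1)$: join each source to each sink by a segment with rate $b_i|b_j|/\sum_{l\in I_+}b_l$, and traverse the segments fast enough.

\subsection*{Step 1. Some admissible network has cost $F_0$}

Take a minimizing sequence of admissible networks. By Carath\'eodory's theorem, applied to the vectors $(\partial\gamma,\tau_\gamma,S(\gamma))\in\R^{n+2}$, we may assume that each has at most $n+2$ routes. The rates sum to $|\lambda|$. So, along a subsequence, the number of routes and their endpoints are fixed and the rates converge.

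Follow a route, from $x_i$ to $x_j$ say, whose rate has a positive limit. Its duration and action stay bounded, because all terms of the mass and the cost are nonnegative. With $q(s)=\gamma(\tau_\gamma s)$,
\[
S(\gamma)=\frac1{2\tau_\gamma}\int_0^1|q'|^2\,ds-\tau_\gamma\int_0^1V(q)\,ds,
\qquad
|x_i-x_j|^2\le\int_0^1|q'|^2\,ds\le2\tau_\gamma S(\gamma).
\]
Hence, along a further subsequence, $\tau_\gamma$ has a positive limit, and $q$ converges uniformly and weakly in $H^1$. By the first formula, the action of the limit route is at most $\liminf S(\gamma)$.

Discard the routes whose rates tend to $0$. Their flux tends to $0$, and their mass and cost are nonnegative. The limits of the remaining routes, with the limit rates, therefore form an admissible network of cost at most $F_0$.

\subsection*{Step 2. A supporting hyperplane}

Take an affine minorant of $F$ that equals $F$ at $(\lambda,1)$. Since $F$ is linear on the open ray through $(\lambda,1)$, the two agree on that ray, so the minorant is linear. Thus there are $\phi\in\R^n$ and $E_0\in\R$ with
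\[
F(b,t)\ge\phi\cdot b-E_0t\quad\text{for all }(b,t),
\qquad F_0=\phi\cdot\lambda-E_0 .
\]
The empty network gives $F(0,1)=0$, so $E_0\ge0$. A single route from $x_i$ to $x_j$ with rate $1$ gives $S(\gamma)\ge\phi_i-\phi_j-E_0\tau_\gamma$. By \eqref{maup},
\begin{equation}\label{pot}
\phi_i-\phi_j\le d_{E_0}(x_i,x_j)\qquad(i\in I_+,\ j\in I_-).
\end{equation}
Summing \eqref{pot} against an optimal plan yields
\begin{equation}\label{low}
F_0+E_0=\phi\cdot\lambda\le w_{E_0}.
\end{equation}

\subsection*{Step 3. The equality case}

For every admissible $N$ and every $E\ge0$,
\begin{equation}\label{chain}
S(N)+E\ \ge\ \sum a_\gamma\bigl(S(\gamma)+E\tau_\gamma\bigr)
\ \ge\ \sum a_\gamma\ell_E(\gamma)
\ \ge\ \sum_{i,j} A_{ij}d_E(x_i,x_j)\ \ge\ w_E .
\end{equation}
The first inequality uses $m(N)\le1$, the second is \eqref{amgm}, and the last two hold by definition. Thus $F_0\ge w_E-E$ for all $E\ge0$. With \eqref{low}, this gives
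\[
F_0=w_{E_0}-E_0=\max_{E\ge0}\,(w_E-E).
\]
At $E=E_0$, the four inequalities in \eqref{chain} are equalities exactly when (N1), (N2), (N3) and (N4) hold, respectively. So \emph{an admissible network satisfies {\rm(N1)--(N4)} if and only if its cost is $F_0$}. Step~1 now gives (ii).

For such a network, any maximizer $E$ gives equality throughout \eqref{chain}. So $E$ is the energy of the routes, and $E=E_0$.

\subsection*{Step 4. $J=F_0$}

Let $N$ be as in (ii) and let $x_0\in\R^k$. By the fundamental theorem of calculus along each route, $\nu_N+\beta\delta_{(x_0,0)}$ satisfies \eqref{div}. It is a flow with action
\begin{equation}\label{up}
F_0-\beta V(x_0).
\end{equation}
Since $\sup V=0$, we get $J\le F_0$.

For the reverse inequality write $c=c_{E_0}$ and $d=d_{E_0}$, and put
\[
u(x)=\min_{j\in I_-}\bigl(\phi_j+d(x,x_j)\bigr).
\]
Then $u(x_j)\le\phi_j$ at the sinks, and $u(x_i)\ge\phi_i$ at the sources by \eqref{pot}. Also
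\[
|u(x)-u(y)|\le d(x,y)\le|x-y|\max_{[x,y]}c ,
\]
so $u$ is Lipschitz and $|\nabla u|\le c$ a.e. For a standard mollifier $\rho_\eps$, the function $u_\eps=u*\rho_\eps$ therefore satisfies $|\nabla u_\eps|\le c*\rho_\eps$ everywhere. Since $c$ is bounded and continuous, $c*\rho_\eps\to c$ boundedly and at every point. For any flow $\nu$, we obtain from \eqref{div}, dominated convergence and \eqref{amgm}
\begin{equation}\label{cal}
\phi\cdot\lambda\le\sum_i\lambda_iu(x_i)
=-\lim_{\eps\to0}\int\nabla u_\eps\cdot p\,d\nu
\le\int c(x)|p|\,d\nu\le\int L\,d\nu+E_0 .
\end{equation}
Hence $J\ge\phi\cdot\lambda-E_0=F_0$. This proves (i), and (iii) follows from $S(N)=F_0$ and \eqref{up}. \qed

\section{The explicit formulas}\label{formulas}

Let $N$ be as in Theorem~\ref{main}(ii), and put $T_\gamma=\sqrt2\,\tau_\gamma$.

\paragraph{Orbits and flight times.}
Suppose $V\in C^2$, as in \cite{W1}. By (N2), (N3) and \eqref{maup}, each route minimizes $S$ for its endpoints and duration. So it solves $\ddot\gamma=-\nabla V(\gamma)$. Its speed could vanish only at a maximum of $V$, and uniqueness for this equation would then make the route constant. Hence the speed is positive, and
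\[
dt=\frac{ds}{\sqrt{2(E_0-V)}},\qquad T_\gamma=\int_\gamma\frac{ds}{\sqrt{E_0-V}} .
\]
Thus $T_\gamma$ is the flight time as defined in \cite[\S3]{W1}, and $dt/\tau_\gamma$ is the probability measure placed on the arc there.

\paragraph{Edge weights and time/flux duality.}
Let $m_{ij}$ be the mass contributed to $\mu_N$ by the routes from $x_i$ to $x_j$. It vanishes if $A_{ij}=0$. If $A_{ij}>0$, let $T_{ij}$ be the flight time of the route, or the rate-weighted mean of the $T_\gamma$ if there are several. A route carries mass $a_\gamma T_\gamma/\sqrt2$, so
\[
m_{ij}=\frac{A_{ij}T_{ij}}{\sqrt2},\qquad
\frac1{\sqrt2}\sum_{i,j}A_{ij}T_{ij}=1-\beta,\qquad
\sum_{i,j}\frac{m_{ij}}{T_{ij}}
=\sum_\gamma\frac{a_\gamma\tau_\gamma}{T_\gamma}=\frac{|\lambda|}{\sqrt2},
\]
where the sums run over pairs with $A_{ij}>0$. These are the weight formula, the normalization and the time/flux duality of \cite{W1}, in both cases (a) and (b).

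\paragraph{The case $V\equiv0$.}
Let $W=\min_A\sum A_{ij}|x_i-x_j|$. Then $w_E=\sqrt{2E}\,W$, so $J=E_0=W^2/2$. The routes are segments traversed at speed $W$. Every optimal plan $A$ gives the minimizer
\begin{equation}\label{free}
\mu=\frac1W\sum_{i,j}A_{ij}\,\mathcal H^1|_{[x_i,x_j]},
\end{equation}
where $\mathcal H^1$ is length measure.

\section{Complements}

The proof is complete without this section. We add two short consequences of the method, and three examples showing where the wording of \cite{W1} needs care.

\begin{proposition}\label{few}
The network in Theorem~\ref{main}{\rm(ii)} can be chosen with at most $n$ routes. Moreover, each source--sink pair then uses at most one route, except possibly for one pair that uses two.
\end{proposition}

\begin{proof}
Normalize $\oV=0$, and take an admissible network of cost $F_0$ with the fewest routes. Its vectors $(\partial\gamma,\tau_\gamma)\in Z\times\R$ are linearly independent. Otherwise we could vary the rates along a linear dependence, keeping flux and mass fixed. The cost is affine in the parameter and has an interior minimum, so it is constant. We could then continue until a rate vanishes.

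Hence there are at most $\dim(Z\times\R)=n$ routes. The vectors of two routes with the same endpoints differ by a multiple of $(0,1)$, so independence allows at most one such couple.
\end{proof}

The next proof uses perturbation of the potential, a device from Ma\~n\'e \cite{Man}.

\begin{proposition}\label{all}
If $E_0>\oV$, every minimizer $\mu$ lies in the weak closure of
\[
K=\{\mu_N:\ N\text{ as in Theorem~\ref{main}{\rm(ii)}}\}.
\]
In particular, for $V\equiv0$ the minimizers are exactly the measures \eqref{free}.
\end{proposition}

\begin{proof}
Normalize $\oV=0$, and let $f\ge0$ be bounded and continuous. For $t>0$, apply Theorem~\ref{main} and Proposition~\ref{few} to $V-tf$. This gives a least action $J_t$ and a network $N_t$ with at most $n$ routes. Let $S$ still denote the cost for $V$. Since $\sup(V-tf)\le0$, part (iii) and comparison with $\mu$ give
\[
S(N_t)+t\int f\,d\mu_{N_t}\ \le\ J_t\ \le\ J+t\int f\,d\mu .
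\]
As $S(N_t)\ge J$, we get $\int f\,d\mu_{N_t}\le\int f\,d\mu$, and $S(N_t)\to J$ as $t\to0$.

By Step~1, along a sequence $t\to0$ the routes that are not discarded converge to an admissible network $N$ of cost $J$. Since $f\ge0$, we have $\int f\,d\mu_N\le\int f\,d\mu$, and $\mu_N\in K$ by Step~3.

The set $K$ is convex, and by (N1) it consists of probability measures. Adding a constant to $f$ therefore removes the restriction $f\ge0$. So no bounded continuous function strictly separates $\mu$ from $K$, and the Hahn--Banach theorem gives the first claim. For $V\equiv0$, the set $K$ is the image under \eqref{free} of the compact set of optimal plans, so it is closed.
\end{proof}

\begin{example}[The weights for $V\equiv0$]
By \eqref{free}, $m_{ij}=A_{ij}|x_i-x_j|/W$. This agrees with the general weight formula of \cite{W1}. The value $A_{ij}/|\lambda|$ printed there for $V\equiv0$ is a slip. For instance, put unit sources at $0$ and $2$ and unit sinks at $1$ and $4$ on the line. By Proposition~\ref{all} the minimizer is unique. It gives mass $1/3$ to $[0,1]$ and $2/3$ to $[2,4]$.
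\end{example}

\begin{example}[The maximum point in case (b)]
Case (b) of \cite{W1} takes a maximum point of $V$ for granted. Without one, there may be no minimizer. Let $k=1$ and $V(x)=-1/(1+x^2)$, with a source at $0$ and a sink at $1$, both of strength $1/2$. Since $v\mu$ is a finite measure, the constraint forces $v\mu=\frac12\mathbf 1_{[0,1]}\,dx$. A minimizer gives equality in \eqref{cal}, so $|v|=c_{E_0}>0$ holds $\mu$-a.e. But $c_{E_0}\ge1$ on $[0,1]$, so $\mu(\R)\le1/2$, a contradiction.
\end{example}

\begin{example}[One pair may need two geodesics]
The notation of \cite{W1} assigns one geodesic to each pair. When minimizing geodesics are not unique, the exception in Proposition~\ref{few} can be unavoidable.

In the $(y,z)$-plane, put a unit source at $(-1,0)$ and a unit sink at $(1,0)$. Let $V=-\frac12g(y)^2h(z)$. Here $g\ge0$ is smooth and supported in $(-1,1)$, with $\int g=338$. The smooth function $0\le h\le1$ equals $1$ on $[-13,13]$ and is supported in $(-14,14)$. Thus $\oV=0$.

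An admissible network with one route has rate $1$ and duration at most $1$. If the route stays in the strip $|z|\le13$, its action is at least $\int g=338$, by \eqref{amgm}. Otherwise its length is at least $26$, and its action is at least $26^2/2=338$.

Now use two routes, each with rate $1/2$. The first follows the polygonal line through $(-1,14)$ and $(1,14)$ at speed $20$. It has duration $3/2$ and action $300$. The second follows the straight segment at speed $g+4$. It has duration at most $1/2$ and action at most $\int_{-1}^1(g+4)\,dy=346$. This network is admissible and costs at most $323<338$. So no network as in Theorem~\ref{main}(ii) consists of a single route.
\end{example}

\end{document}
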